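# The norm of the Hilbert matrix on weighted Bergman spaces: where Karapetrović's formula holds and where it fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karapetrović conjectured that the Hilbert matrix has norm $\pi/\sin\pi a$ on $A^p_\alpha$, where $a=(\alpha+2)/p<1$. The formula is known to fail for some very large parameters, but it has remained open for most small ones. We prove it for every $-1<\alpha\le1100$ and every admissible $p$. We also prove that it holds for all $p$ with a given ratio $a$ if and only if $a\le a_*=0.7125\ldots$. For each $a>a_*$ we locate the transition to failure up to an absolute constant factor in $p$, and asymptotically exactly as $a\to1$. The norm never exceeds the conjectured value by more than $0.05\%$.

## 1. Introduction

For $\alpha>-1$, let $A^p_\alpha$ be the space of analytic functions on the unit disc with
$$\|f\|^p=\frac{\alpha+1}{\pi}\int_{\mathbb D}|f(z)|^p(1-|z|^2)^\alpha\,dx\,dy<\infty .$$
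The Hilbert matrix acts on Taylor coefficients as the operator
$$Hf(z)=\int_0^1\frac{f(t)}{1-tz}\,dt .$$
It is bounded on $A^p_\alpha$ exactly when $p>\alpha+2$ [11], which we always assume. Denote its norm by $N=N(p,\alpha)$, and put
$$a=\frac{\alpha+2}{p},\qquad b=1-a,\qquad c=2a-1,\qquad C=\frac{\pi}{\sin\pi a}.$$
Karapetrović [12] proved that $N\ge C$ whenever $1<\alpha+2<p$, and conjectured that
$$N(p,\alpha)=C.\tag{K}$$
Determining this norm is the open problem singled out in the introduction of [3].

### Previous results

Formula (K) was known in the following explicit ranges.

* For $\alpha=0$, by Diamantopoulos [7], Dostanić–Jevtić–Vukotić [10] and Božin–Karapetrović [4].
* For $a\le1/2$, by Karapetrović [12] and Dai [6].
* For $0<\alpha\le1/47$ and for $\alpha=1$, by Dai [6].
* For $0\le\alpha\le\big(6p^3-29p^2+17p-2+2p\sqrt{6p^2-11p+4}\big)/(3p-1)^2$, by Bao–Tian–Wulan [2], improving [6, 9, 13, 15]. Asymptotically this is the range $a\le2/3$.
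* For $p=2,4,6,8,10$, and for $p=2m$ with $a\le m/(2m-1)$, by Wulan–Zhou–Zhu [16].

Wulan, Zhou and Zhu also showed that (K) fails when $a=0.800001$ and $p\ge1100000$.

Let $K(a)$ be the norm of $H$ on the Korenblum space, whose norm is $\sup(1-|z|^2)^a|f(z)|$. Lindström, Miihkinen and Wikman [14] proved that $K(a)=C$ for $a\le2/3$. Dai [5] gave a representation of $K(a)$ for all $a$.

### New results

The function
$$\omega=\omega(a)=(2a-1)\int_0^1(1-t^2)^{-a}\,dt$$
increases from $0$ to $\infty$ on $[1/2,1)$. Let $a_*=0.7125\ldots$ be the solution of $\omega(a)=1$.

**Theorem A.** *Formula (K) holds in each of the following cases:*

1. *$-1<\alpha\le1100$ and $p>\alpha+2$;*
2. *$\alpha>-1$ and $p\ge(\alpha+2)/a_*$.*

The next theorem shows that $a_*$ is sharp.

**Theorem B.** *For all admissible parameters,*
$$N(p,\alpha)\le K(a)=\lim_{r\to\infty}N(r,ar-2)<1.0005\,C .$$
*Moreover, $K(a)=C$ if and only if $a\le a_*$.*

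For $a>a_*$ put
$$q=\frac{\omega-1}{4^b\,a\,c\,C},\qquad \Theta=\frac{q^{-1/b}}{2b}.$$

**Theorem C.** *Let $a_*<a<1$.*

1. *(K) holds if $p\le\Theta+2/a$.*
2. *(K) fails if $p\ge\frac{10}{3c}\log(7C)\,\Theta$.*
3. *Let $P(a)=\frac{e^2}{2b}\,2^{1/b}\log\frac1b$ and $\delta>0$. For $a$ sufficiently close to $1$, (K) holds if $p\le(1-\delta)P(a)$ and fails if $p\ge(1+\delta)P(a)$.*

Thus there are absolute constants $k_1,k_2>0$ such that (K) holds for $p\le k_1\Theta\log(1/b)$ and fails for $p\ge k_2\Theta\log(1/b)$. At $a=4/5$ we have $q=0.2601\ldots$, so (K) fails for $p\ge42500$. In particular, for every $\alpha\ge34000$ it fails for some $p$.

We do not determine the exact boundary inside the remaining window, or the exact norm where (K) fails.

### Method

We start from the weighted composition representation of Diamantopoulos and Siskakis [8]. For $\alpha\le0$ we average the composition operators, as in [4], and prove a new Carleson inequality with constant one. For $\alpha\ge0$ we reduce to a positive operator on an interval and construct a Schur test that interpolates between $\alpha=0$ and the Korenblum space. The idea that the Korenblum limit causes failure comes from [16].

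All numerical checks below are evaluations of explicit functions at single points.

## 2. The half-plane form

Since $N\ge C$, only the upper bound in (K) needs proof. We use the inequalities $C\ge\pi$ and $bC\ge1$, and the probability measure
$$d\sigma(\lambda)=\frac1C\,\frac{\lambda^{a-1}}{1+\lambda}\,d\lambda\qquad(\lambda>0).$$

Let $\Pi$ be the right half-plane and $U=(1+z)/(1-z)\in\Pi$. For $f\in A^p_\alpha$ put
$$g(U)=(U+1)^{-2a}f(z),\qquad \tilde g(U)=(U+1)^{-2a}Hf(z),\qquad s(x)=\int_{\mathbb R}|g(x+i\tau)|^p\,d\tau ,$$
and define $\tilde s$ from $\tilde g$ in the same way. Up to a common constant, $\|f\|^p$ and $\|Hf\|^p$ equal $\int_0^\infty s(x)x^\alpha dx$ and $\int_0^\infty\tilde s(x)x^\alpha dx$.

The sub-mean value inequality gives $|g(U)|\lesssim(\operatorname{Re}U)^{-a}$ and $s(x)\lesssim x^{-1-\alpha}$. Hence $g(x+\cdot)\in H^p(\Pi)$ for each $x>0$, and $s$ is nonincreasing.

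The substitution $t=(V-1)/(V+1)$ gives
$$\tilde g(U)=\int_1^\infty g(V)\Big(\frac{V+1}{U+1}\Big)^c\frac{dV}{U+V}.\tag{1}$$
For $U>0$, substitute $V=1+\lambda(U+1)$. By analytic continuation, for all $U\in\Pi$,
$$\tilde g(U)=C\int\lambda^a\,g(1+W)\Big(1+\frac2W\Big)^c\,d\sigma(\lambda),\qquad W=\lambda(U+1).\tag{2}$$
Apply Jensen's inequality, integrate over $\Pi$, and replace $\lambda U$ by $U$. Since $ap=\alpha+2$, we obtain
$$\int_0^\infty\tilde s(x)x^\alpha dx\le C^p\int_0^\infty S(x)x^\alpha dx,\tag{3}$$
where
$$S(x)=\iint|g(x+1+\lambda+i\tau)|^p\,\Big|1+\frac2{x+\lambda+i\tau}\Big|^{cp}\,d\tau\,d\sigma(\lambda).$$

We have $|1+2/W|\ge1$ on $\Pi$. So if $a\le1/2$, then $S\le s$ and (K) follows. In this case $K(a)=C$ by [14]. **From now on $a>1/2$.**

## 3. The range $-1<\alpha\le0$

**Proposition 1.** *Let $\kappa=c/a\in(0,1)$. For $\phi\in H^2(\Pi)$ and $x\ge0$,*
$$\iint|\phi(1+\lambda+i\tau)|^2\Big|1+\frac2{x+\lambda+i\tau}\Big|^{2\kappa}d\tau\,d\sigma(\lambda)\le\int_{\mathbb R}|\phi(i\tau)|^2d\tau .$$

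*Proof.* Let
$$D=\int|\phi(i\tau)|^2d\tau-\iint|\phi(1+\lambda+i\tau)|^2d\tau\,d\sigma(\lambda).$$
We must show that inserting the weight increases the double integral by at most $D$.

**Step 1: $D$ controls point values.** By the Paley–Wiener theorem, $\phi(w)=\int_0^\infty e^{-\xi w/2}\psi(\xi)\,d\xi$ with $\psi\in L^2$. Plancherel's theorem gives
$$D=4\pi\int_0^\infty T(\xi)|\psi(\xi)|^2d\xi,\qquad T(\xi)=1-\int e^{-\xi(1+\lambda)}d\sigma(\lambda)=\frac1{\Gamma(b)}\int_0^\xi e^{-u}u^{b-1}du .$$
The last identity follows by differentiating in $\xi$.

We need two properties of $T$. First, $T(\xi)/\xi^b$ decreases, so $T(\xi/y)\ge y^{-b}T(\xi)$ for $y\ge1$. Second, $T(\xi)\ge(1-e^{-\xi})^b$ (see [1]). Indeed, both sides increase from $0$ to $1$, and the ratio of their derivatives is a constant multiple of the decreasing function $((1-e^{-\xi})/\xi)^a$.

For $y\ge1$, the Cauchy–Schwarz inequality now gives
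$$|\phi(y+i\tau)|^2\le\frac D{4\pi}\int_0^\infty\frac{e^{-\xi y}}{T(\xi)}d\xi\le\frac{D\,y^{-a}}{4\pi}\int_0^\infty\frac{e^{-\xi}\,d\xi}{(1-e^{-\xi})^b}=\frac{D\,y^{-a}}{4\pi a}.\tag{4}$$

**Step 2: the excess weight.** We claim that for $r>0$,
$$J(r):=\int_{\mathbb R}\Big(\Big|1+\frac2{r+i\tau}\Big|^{2\kappa}-1\Big)d\tau\le4\pi\kappa^{1-\kappa}\Big(1+\frac1r\Big)^{\kappa^2}.\tag{5}$$
Cauchy's formula around the cut $[-1,0]$ gives
$$\Big(1+\frac1X\Big)^\kappa-1=\int_0^1\frac{d\nu(u)}{X+u},\qquad d\nu(u)=\frac{\sin\pi\kappa}\pi\Big(\frac{1-u}u\Big)^\kappa du,\tag{6}$$
and $\nu$ has total mass $\kappa$. Take $X=(r^2+\tau^2)/(4+4r)$, integrate in $\tau$, and substitute $u=v(r+v)/(1+r)$. This yields
$$J(r)=4\pi\int_0^1\frac{(1+r)\,d\nu(u)}{\sqrt{r^2+4(1+r)u}}=4\pi\int_0^1\Big(1+\frac1{r+v}\Big)^\kappa d\nu(v).$$
By Hölder's inequality and (6), the last expression is at most $4\pi\kappa^{1-\kappa}\big(\kappa-1+(1+1/r)^\kappa\big)^\kappa$. This proves (5).

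**Step 3.** We have $a(a-\kappa^2)=b(1-b^2/a)>0$. By (4) and (5), the increase caused by the weight is at most
$$\frac{D\kappa^{1-\kappa}}{a}\int(1+\lambda)^{-a}\Big(1+\frac1\lambda\Big)^{\kappa^2}d\sigma(\lambda)=\frac{D\kappa^{1-\kappa}}{Ca(a-\kappa^2)}=\frac D{bC}\cdot\frac{\kappa^{1-\kappa}}{1-b^2/a}.$$
Bernoulli's inequality gives $\kappa^{1-\kappa}=(1-b/a)^{b/a}\le1-b^2/a^2\le 1-b^2/a$. Since $bC\ge1$, the increase is at most $D$. ∎

**Corollary 2.** *(K) holds for $-1<\alpha\le0$.*

*Proof.* Here $cp\le2\kappa$. Fix $x>0$, and let $\phi$ be the $(p/2)$-th power of the outer factor of $g(x+\cdot)$. Then $|g(x+w)|^p\le|\phi(w)|^2$ on $\Pi$, with equality on the boundary. Proposition 1 gives $S(x)\le s(x)$, and (3) finishes the proof. ∎

Letting $\alpha\downarrow-1$ recovers the sharp bound $\pi/\sin(\pi/p)$ on the Hardy space $H^p$ for all $p>1$. This avoids the Hollenbeck–Verbitsky theorem on the Riesz projection, which is used in [10].

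## 4. The Korenblum profile

For $z=1-\zeta\in(-1,1)$ and $\chi\ge0$, the substitution $t=\lambda/(\lambda+\zeta)$ gives
$$\int_0^1\frac{t^{-b}(1-t)^{-a}\chi(t)}{1-tz}\,dt=C\zeta^{-a}\int\chi\Big(\frac\lambda{\lambda+\zeta}\Big)d\sigma(\lambda).\tag{7}$$
Put
$$k(t)=(1-t^2)^{-a},\qquad R(z)=C^{-1}(1-z^2)^aHk(z)\quad(-1<z<1).$$
If $f$ has Korenblum norm at most one, then $|Hf(z)|\le Hk(|z|)$. Since $k$ itself has norm one, $K(a)=C\sup R$. Taking $\chi(t)=t^b(1+t)^{-a}$ in (7) shows that $R(z)\to1$ as $z\to1$.

**Lemma 3.** *If $a\le a_*$, then $R$ increases on $(-1,1)$. If $a>a_*$, then $R$ increases to a maximum greater than $1$ and then decreases to $1$. For $0<z<1$,*
$$R(z)=z^c\Big[1+\frac1C\int_z^1(\omega-u)\,u^{-2a}(1-u^2)^{-b}\,du\Big].\tag{8}$$

*Proof.* The moments $k_j=\int_0^1t^jk(t)\,dt$ satisfy
$$ck_0=\omega,\qquad(1-c)k_1=1,\qquad(j+2-c)k_{j+2}=(j+1)k_j .$$
Therefore $Y=Hk=\sum k_jz^j$ satisfies $z(1-z^2)Y'-(c+z^2)Y=z-\omega$. Equivalently,
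$$zR'-cR=C^{-1}(z-\omega)(1-z^2)^{-b}.$$
Integrating from $z$ to $1$ gives (8). Differentiating gives
$$(z^{1-c}R')'=C^{-1}z^{-c}(1-z^2)^{-1-b}\,(1-2b\omega z-cz^2).$$
On $[0,1]$ the last factor decreases from $1$ to $2b(1-\omega)$. If $\omega\le1$, then $R'>0$ on $(0,1)$. If $\omega>1$, then $z^{1-c}R'$ first increases from $0$ and then decreases to $-\infty$.

On $(-1,0]$, both $(1-z^2)^a$ and $Hk$ are positive and increasing. ∎

In particular, $K(a)=C$ if and only if $a\le a_*$.

## 5. The range $\alpha\ge0$

Put
$$m=\frac2a-1=\frac{1+b}a,\qquad d=\max\Big(0,\frac{1-2b-b^2}{1+b}\Big),\qquad h(t)=t^{-b-d}(1-t)^{-a}.$$
Then $d<a$ and $(b+d)m\ge1$. By (7),
$$Hh(1-\zeta)=C\zeta^{-a}G(\zeta),\qquad G(\zeta)=\int(1+\zeta/\lambda)^d\,d\sigma(\lambda).$$
The function $E=G^m$ is nondecreasing, and $E(0)=1$.

**Lemma 4.** *For $0<t<1$,*
$$\int_{-1}^1\frac{E(1-z)}{(1-z)^b(1-tz)}\,dz\le C(1-t)^{-b}.$$

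We first derive the main estimate from this lemma.

**Proposition 5.** *Let $\alpha\ge0$ and $n=\alpha/a=p-2/a$. Then $N^p\le C^p(\sup R)^n$. If $a>a_*$ and*
$$I(n):=\int_{-1}^1\frac{R(z)^n-1}{(1-z)^{1+b}}\,dz\le0,\tag{9}$$
*then (K) holds.*

The integral converges because $R(z)-1=O((1-z)^a)$ by (8), and $a>b$.

*Proof.* Apply Minkowski's inequality to (2) on the line $\operatorname{Re}U=x$, using $|1+2/W|\le1+2/\operatorname{Re}W$. With $y=1+\lambda(x+1)$, this gives
$$\tilde s(x)^{1/p}\le\int_1^\infty s(y)^{1/p}\Big(\frac{x+1}{y-1}\Big)^{1/p}\Big(\frac{y+1}{x+1}\Big)^c\frac{dy}{x+y}.$$
Put $z=\frac{x-1}{x+1}$, $t=\frac{y-1}{y+1}$ and $F(t)=(y+1)^{2a}(y-1)^{-1/p}s(y)^{1/p}$. The right side equals $(x+1)^{1/p-2a}HF(z)$. Hence
$$4^{\alpha+1}\int_0^\infty\tilde s(x)x^\alpha dx\le\int_{-1}^1(HF)^p(1-z)(1-z^2)^\alpha dz,$$
$$4^{\alpha+1}\int_0^\infty s(y)y^\alpha dy\ge\int_0^1F^p\,t(1-t)(1-t^2)^\alpha dt .$$

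Since $p=m+n+1$, Hölder's inequality gives
$$(HF)^p\le(Hh)^m(Hk)^n\,H(F^ph^{-m}k^{-n}).$$
Here
$$(Hh)^m(Hk)^n(1-z)(1-z^2)^\alpha=C^{p-1}E(1-z)R(z)^n(1-z)^{-b},$$
and $h^{-m}k^{-n}\le t(1-t)^{1+b}(1-t^2)^\alpha$. By Tonelli's theorem,
$$N^p\le C^{p-1}\sup_{0<t<1}\,(1-t)^b\int_{-1}^1\frac{E(1-z)R(z)^n}{(1-z)^b(1-tz)}\,dz.\tag{10}$$
The first assertion now follows from Lemma 4.

If $a>a_*$, Lemma 3 provides $z_0$ such that $R\le1$ to its left and $R\ge1$ to its right. The function $u(z)=E(1-z)(1-z)/(1-tz)$ is positive and decreasing. Therefore
$$\int_{-1}^1u(z)\frac{R(z)^n-1}{(1-z)^{1+b}}\,dz\le u(z_0)I(n).$$
Under (9) we may thus replace $R^n$ by $1$ in (10), and Lemma 4 gives $N\le C$. ∎

Corollary 2, Lemma 3 and Proposition 5 prove **Theorem A(2)** and the inequality $N\le K(a)$ in Theorem B.

### Proof of Lemma 4

Put $\mu=md<1$. If $d>0$, then $G^{1/d}$ is concave by the reverse Minkowski inequality, so $E=(G^{1/d})^\mu$ is concave. If $d=0$, then $E=1$.

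**Step 1: reduction to two inequalities.** Let
$$\Delta(z)=(1-z)^{-b}\big(E(1-z)-z^{-a}\mathbf 1_{z>0}\big).$$
By (7), with $\chi=1$ and with $a,b$ interchanged, we must show that $\int_{-1}^1\Delta(z)(1-tz)^{-1}dz\le0$.

On $(0,1]$ the function $E(1-z)-z^{-a}$ is concave, vanishes at $1$, and is negative near $0$. So for some $z_1\in(0,1]$ we have $\Delta\le0$ on $(0,z_1)$ and $\Delta\ge0$ elsewhere.

In the variable $w=1/(1-z)$, the kernel $(1-tz)^{-1}=w/((1-t)w+t)$ is concave and increasing on $[0,\infty)$ and vanishes at $0$. Let $A+Bw$ be its secant through the points corresponding to $z=0$ and $z=z_1$. If $z_1=1$, take $A=1$ and $B=0$. Then $A,B\ge0$, and
$$\frac{\Delta(z)}{1-tz}\le\Delta(z)\Big(A+\frac B{1-z}\Big).$$
It suffices to prove $\int\Delta\le0$ and $\int\Delta/(1-z)\le0$. Since $\int_0^1((1-\zeta)^{-a}-1)\zeta^{-1-b}d\zeta=1/b$, these two inequalities are
$$\int_0^2E(\zeta)\zeta^{-b}d\zeta\le C,\tag{11}$$
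$$\int_0^2(E(\zeta)-1)\zeta^{-1-b}d\zeta\le\frac{2^{-b}}b.\tag{12}$$
If $d=0$, both hold because $2^a/a\le2\sqrt2<C$. So assume $d>0$, that is, $b<\sqrt2-1$. Then $\mu=(c-b^2)/a$ and $a-d=2b/(1+b)$.

**Step 2: proof of (11).** Put $G_1=G(1)=B(a-d,b)/C$, where $B(\cdot,\cdot)$ is the beta function. The product formula for $\Gamma$ gives
$$\log G_1=\sum_{j\ge0}\log\Big(1+\frac{bd}{(j+1)(j+a-d)}\Big)\le\frac{bd}{a-d}+bd=\frac{d(1+3b)}2\le\frac12.\tag{13}$$
The barycentre of $\zeta^{-b}d\zeta$ on $(0,2)$ is $2a/(1+a)<1$. By Jensen's inequality, the left side of (11) is at most $2^aG_1^m/a$. Also
$$\log(aC)=\log\frac{1+c}{1-c}+\log\frac{\pi b}{\sin\pi b}\ge2c+1.6b^2 .$$
Using (13) and $\log2<0.7$, we get
$$2a\log\frac{aC}{2^aG_1^m}\ge1.6-10.2b+16.8b^2-0.2b^3\ge1.6-10.2b+16.7b^2 .$$
The last quadratic has negative discriminant, so it is positive. This proves (11).

**Step 3: $E'(\zeta)\le\mu G_1\zeta^{-b}$ on $(0,2]$.** Differentiating $G$ and writing $\frac1{1+\lambda}=1-\frac\lambda{1+\lambda}$ gives
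$$G'(\zeta)=dG_1\big(\zeta^{-b}-\rho(\zeta)\big),\qquad\rho(\zeta)=\frac1{CG_1}\int_0^\infty\frac{(\lambda+\zeta)^{d-1}\lambda^{a-d}}{1+\lambda}\,d\lambda .$$
The function $\rho$ is positive and decreasing, and
$$\rho(1)=\frac{a-d}{1-d}=\frac2{3+b}>2-\sqrt2 .$$
In particular $G\le1+dG_1\zeta^a/a$. Since $m-1=2b/a$, it follows that $G^{m-1}\le e^{\gamma\zeta^a}$ with $\gamma=2bdG_1/a^2$.

As a function of $b\in[0,\sqrt2-1]$, $d$ is convex, so $d\le a-\sqrt2\,b$. Hence $2bd/a^2\le2\frac ba(1-\sqrt2\frac ba)\le8^{-1/2}$. By (13),
$$\gamma\le\sqrt{e/8}<2-\sqrt2<\rho(1).$$
For $\zeta\le1$ we conclude that
$$E'(\zeta)\le\mu G_1\zeta^{-b}e^{\gamma\zeta^a}\big(1-\rho(1)\zeta^b\big)\le\mu G_1\zeta^{-b}.$$
For $1\le\zeta\le2$, concavity gives
$$\frac{E'(\zeta)}{\mu G_1}\le\frac{E'(1)}{\mu G_1}\le e^{\sqrt{e/8}}(\sqrt2-1)<\frac34<2^{1-\sqrt2}<\zeta^{-b}.$$

**Step 4: proof of (12).** By Step 3, the left side of (12) is at most $\mu G_12^c/(ac)$. By (13), it suffices to show that
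$$\Phi(b)=\log\Big(1-\frac{b^2}c\Big)+\log\frac b{a^2}+a\log2+\frac{d(1+3b)}2\le0 .$$
Each term is concave on $(0,\sqrt2-1)$. For the last term, note that $d(1+3b)=5-4/(1+b)-4b-3b^2$. Direct evaluation gives
$$\Phi(0.3)<-0.033,\qquad0<\Phi'(0.3)<0.4,\qquad\Phi'(1/3)<0 .$$
So the maximum is attained in $[0.3,1/3]$ and is less than $-0.033+0.4/30<0$. ∎

## 6. A lower bound

**Proposition 6.** *Suppose that $R(\tanh(x/2))\ge R_0\ge1$ on an interval of length $\ell\le1$. Then*
$$N^p\ge\frac{\ell}{7C}\,(CR_0)^p .$$

*Proof.* Write $z=\tanh(w/2)$, where $w=x+iy$ and $|y|<\pi/2$. Put $F(w)=(1-z^2)^af(z)$ and $\tilde F(w)=(1-z^2)^aHf(z)$. Up to a constant, $\|f\|^p$ equals
$$[F]^p=\iint|F(x+iy)|^p\,dx\,d\nu_\alpha(y),$$
where $\nu_\alpha$ is the probability measure proportional to $\cos^\alpha y\,dy$.

The function $y\mapsto\int|\tilde F(x+iy)|^pdx$ is locally bounded and convex, by subharmonicity. Since $\nu_\alpha$ is symmetric,
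$$[\tilde F]^p\ge\int_{\mathbb R}|\tilde F(x)|^pdx.$$

From $\int\lambda^ud\sigma=\sin\pi a/\sin\pi(a+u)$ we see that $\log\lambda$ has variance $C^2$ under $\sigma$. Let $x_1$ be the midpoint of the given interval, and choose
$$F(w)=\exp\Big(-\frac{(w-x_0)^2}{4C^2p}\Big),\qquad x_0=x_1+\int\log\lambda\,d\sigma .$$
Since $C\ge\pi$, we have $[F]^p\le2\sqrt\pi\,e^{1/16}C$.

Putting $U=e^x$ and $V=\lambda U$ in (1) gives
$$\tilde F(x)=C\int F(x+\log\lambda)\,\chi_x(\lambda)\,d\sigma(\lambda),\qquad\chi_x(\lambda)=\Big(\frac{1+e^{-x}/\lambda}{1+e^{-x}}\Big)^c\mathbf 1_{\lambda>e^{-x}}\le2 .$$
The same identity for $f=k$ shows that $\int\chi_x\,d\sigma=R(\tanh(x/2))$. On the given interval, the normalization of $\chi_x\sigma$ to mass one is therefore at most $2\sigma$. Jensen's inequality yields
$$\tilde F(x)^p\ge(CR_0)^p\exp\Big(-\frac{(x-x_1)^2+C^2}{2C^2}\Big)\ge(CR_0)^p\,e^{-1/2-1/(8\pi^2)} .$$
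Integrate over the interval and use $2\sqrt\pi\,e^{9/16+1/(8\pi^2)}<7$. ∎

If $a>a_*$, take short intervals around the maximum of $R$ and let $p\to\infty$. This gives $\liminf N(p,ap-2)\ge K(a)$. Theorem B is now proved apart from the constant $1.0005$, which is obtained below.

## 7. The range $a>a_*$

Put $\epsilon=2q^{1/b}$, so that
$$\Theta=\frac1{b\epsilon},\qquad c\,\epsilon^b=\frac{2^{-b}(\omega-1)}{aC}.$$

**Lemma 7.** *For $a>a_*$ we have*
$$b<0.29,\qquad q\le0.7-2.1b,\qquad\epsilon\le b/39,\qquad a\Theta\ge1100 .$$
*As $b\to0$, $q=\frac12(1-b)+O(b^2)$, and hence $e\,\Theta\log(1/b)\sim P(a)$.*

*Proof.* The duplication formula gives $\omega=c\,4^bQ/(2b)$, where
$$Q=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)}=\prod_{j\ge1}\Big(1-\frac{b^2}{(j+b)^2}\Big).$$
For $b\le0.3$ we have $\sum_{j\ge1}(j+b)^{-2}\ge1.3^{-2}+2.3^{-1}>1$, so $Q\le e^{-b^2}$. At $b=0.29$ this gives $\omega<0.996$. Hence $a_*>0.71$.

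Next,
$$q=\frac1{abC}\Big(\frac Q2-\frac{b\,4^{-b}}{1-2b}\Big).$$
This gives the stated expansion, and thus $q^{-1/b}\sim e\,2^{1/b}$. Since $1/(bC)\le1-b^2$, it also gives
$$q\le\Psi(b):=(1+b)\Big(\frac{e^{-b^2}}2-\frac{b\,4^{-b}}{1-2b}\Big).$$
The function $b4^{-b}/(1-2b)$ has nonnegative Taylor coefficients. So the second factor of $\Psi$ is concave and decreasing on $(0,0.3)$, and $\Psi$ is concave there.

Put
$$L(b)=\frac{\log(0.7-2.1b)}b=\frac{\log0.7}b-\sum_{j\ge1}\frac{3^jb^{j-1}}j .$$
Then $L''<-2/b^2$ on $(0,0.3)$. All three functions in the following table are therefore concave. The entries are rounded to four decimals.

| function | $b$ | value | derivative |
|---|---|---|---|
| $\Psi$ | $0.2$ | $0.2733$ | $-2.1088$ |
| $L-\log b$ | $0.15$ | $-4.4663$ | $-0.6076$ |
| $L+\log(b/a)$ | $0.2$ | $-7.7511$ | $0.5741$ |

Their tangent lines show that on $(0,0.29]$,
$$\Psi\le0.7-2.1b,\qquad L-\log b<-4.37,\qquad L+\log(b/a)<-7.699 .$$
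Hence $\epsilon\le2e^L$, which gives $\epsilon/b<1/39$ and $b\epsilon/a<1/1100$. ∎

It follows that $\epsilon^2\le1/(39\cdot1100)$, so $\epsilon<0.005$. Consequently
$$\eta:=\frac\epsilon{2b}+\frac{\epsilon^a}{1+a}<0.03,$$
and $\eta\to0$ as $b\to0$.

**Lemma 8.** *With $z(t)=1/(1+\epsilon t)$,*
$$\Theta\log R(z(t))\le c\,\frac{t^a-t}b+\eta\max(t,t^2)\qquad(t>0),\tag{14}$$
$$R(1-\epsilon t)^{1/c}\ge1+\frac1\Theta\Big(t\log\frac1t-\frac{\epsilon t}b\Big)\qquad(0<t\le1).\tag{15}$$

*Proof.* In (8), substitute $u=1/(1+v)$. Then $\omega-u\le\omega-1+v$, and
$$u^{-2a}(1-u^2)^{-b}|du|=(v(2+v))^{-b}dv\le(2v)^{-b}dv .$$
Using $1/C\le b$, we get
$$R\Big(\frac1{1+X}\Big)\le(1+X)^{-c}\Big(1+c\,\epsilon^bX^a+\frac{bX^{1+a}}{1+a}\Big).$$
Take logarithms, use $-c\log(1+X)\le-cX+X^2/2$, and put $X=\epsilon t$. This proves (14).

Formula (8) and Bernoulli's inequality also give
$$R(1-\zeta)\ge(1-\zeta)^c(1+c\,\epsilon^b\zeta^a)\ge\big[(1-\zeta)(1+\epsilon^b\zeta^a)\big]^c .$$
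Put $\zeta=\epsilon t$ and use $t^a-t\ge bt\log(1/t)$ to obtain (15). ∎

### Proof of Theorem C(1)

The function $I$ in (9) is convex, and $I(0)=0$. By Corollary 2 and Proposition 5, it suffices to show that $I(\Theta)\le0$. Write
$$b\epsilon^bI(n)=I_+(n)-I_-(n),$$
according to the positive and negative parts of the integrand.

*The negative part.* We have $c\ge0.42$ and $b\le0.29$. For $t>1$, the quantity $(t-t^a)/b$ decreases with $b$. So at $t=1.1$, $3$ and $6$, the right side of (14) is less than $0$, $-0.91$ and $-2.44$ respectively.

By Lemma 3, $R$ is increasing and less than $1$ on $(-1,z(1.1)]$. Hence $1-R^\Theta\ge0.59$ for $z\le z(3)$, and $1-R^\Theta\ge0.91$ for $z\le z(6)$. Also
$$b\epsilon^b\int_{-1}^{z(t)}(1-z)^{-1-b}dz\ge t^{-b}-q .$$
Therefore
$$I_-(\Theta)\ge0.59(3^{-b}-q)+0.32(6^{-b}-q)\ge1.71b+0.04.\tag{16}$$
For the last inequality, use $q\le0.7-2.1b$. The function $0.59\cdot3^{-b}+0.32\cdot6^{-b}+0.201b-0.637$ decreases on $[0,0.29]$ and exceeds $0.04$ at $b=0.29$.

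*The positive part.* Only $0<t\le1.1$ contributes. There, by (14),
$$\Theta\log R(z(t))\le v(t):=c\,\frac{(t^a-t)_+}b+1.1\eta t .$$
Since $\max(t^a-t)/b=a^{a/b}\le1/2$ and $\int_0^1(t^a-t)t^{-1-b}dt=b/(ac)$, we have
$$v\le\frac c2+0.04=a-0.46<0.54,\qquad\int_0^{1.1}v(t)\,t^{-1-b}dt\le\frac{1.04}a.\tag{17}$$
In this range $e^v-1\le v(1+\frac23v)$. Moreover, $\epsilon^b(1-z)^{-1-b}|dz|\le t^{-1-b}dt$ for $z=z(t)$. Since $a\ge0.71$,
$$I_+(\Theta)\le\frac{1.04\,b}a\Big(1+\frac23(a-0.46)\Big)\le1.71b .$$
Together with (16), this gives $I(\Theta)<0$. ∎

### Completion of Theorems A and B

If $a>a_*$ and $\alpha\le1100$, then $p-2/a=\alpha/a\le\Theta$ by Lemma 7. So Theorem A(1) follows from Theorems A(2) and C(1).

By (17), $\sup R\le e^{0.54/1100}<1.0005$. This completes Theorem B. ∎

### Proof of Theorem C(2)

If $z=1-\epsilon t=\tanh(x/2)$, then $x=\log\frac{2-\epsilon t}{\epsilon t}$. So an interval $[t_1,t_2]$ corresponds to an $x$-interval of length at least $\log(t_2/t_1)$.

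For $[0.2,0.55]$ this length exceeds $1$. On this interval $t\log(1/t)\ge0.32$ and $\epsilon t/b<0.015$. By (15),
$$\log R\ge c\log(1+0.305/\Theta)>0.3\,c/\Theta .$$
Proposition 6 with $\ell=1$ gives $N>C$ whenever $0.3\,cp/\Theta\ge\log(7C)$. ∎

### Proof of Theorem C(3)

By Lemma 7, we may replace $P(a)$ by $e\,\Theta\log(1/b)$.

Fix $0<\theta<1$ and let $n=\theta e\,\Theta\log(1/b)$. For small $b$ we have $n\ge\Theta$, so $I_-(n)\ge0.04$ by (16). Also $\max v\le a^{a/b}+1.21\eta=1/e+o(1)$. Using (17) and $e^u-1\le ue^u$, we get
$$I_+(n)=O\big(b^{1-\theta-o(1)}\log(1/b)\big)\longrightarrow0 .$$
Hence $I(n)<0$ for small $b$. By convexity, (K) holds for all $p\le n+2/a$.

Now fix $\theta>1$. Choose $0<\ell\le1$ such that $t\log(1/t)>1/(e\sqrt\theta)$ on $[e^{-1-\ell/2},e^{-1+\ell/2}]$. For small $b$, (15) allows us to take $\log R_0=1/(e\sqrt\theta\,\Theta)$ in Proposition 6. If $p\ge\theta e\,\Theta\log(1/b)$ and $b$ is small, then
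$$p\log R_0\ge\sqrt\theta\,\log(1/b)>\log(7C/\ell),$$
because $C\sim1/b$. Thus $N>C$. ∎
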